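\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title{Integral finite surgeries on knots in $S^3$, without a computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu proved that every positive integral $\mathbf T$-, $\mathbf O$- or $\mathbf I$-type surgery on a knot in $S^3$ agrees with one of 61 known examples, both in the knot Floer homology of the knot and in the resulting oriented manifold. Her proof bounds the slope by about $5\cdot 10^7$ and ends with a computer search. We give a short proof that can be checked by hand. It rests on one congruence and one inequality for the correction terms of a star-shaped plumbing.
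\end{abstract}

\maketitle

\section{Introduction}

A basic problem about Dehn surgery is to decide which manifolds with finite fundamental group arise from knots in $S^3$. By Perelman's work \cite{Perelman} these manifolds are spherical space forms. Apart from the lens spaces and the prism manifolds, they are the Seifert fibered spaces over $S^2(2,3,r)$ with $r=3,4,5$, which are said to be of type $\mathbf T$, $\mathbf O$, $\mathbf I$ respectively \cite{Orlik}.

The finite surgeries on torus knots were found by Moser \cite{Moser}, and those on their cables by Bleiler and Hodgson \cite{BH}. Greene \cite{Greene} showed that Berge's knots \cite{Berge} account for all lens spaces obtained by integral surgery. For the types $\mathbf T$, $\mathbf O$, $\mathbf I$, Li and Ni \cite{LN} treated half-integral slopes and Gu \cite{Gu} treated integral slopes. Davis \cite{Davis} later studied the realization problem for these types with Greene's methods.

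We write $S^3_K(p)$ for the $p$-surgery on $K$, and $-Y$ for $Y$ with its orientation reversed. Table~\ref{tab:main}, in Section~\ref{sec:summary}, contains the 61 pairs $(p,\widetilde K)$ of Gu's two tables. Our purpose is to give a simpler proof of her theorem.

\begin{thm}[Gu]\label{thm:main}
Let $K\subset S^3$ be a knot and $p>0$ an integer such that $S^3_K(p)$ is a spherical space form of type $\mathbf T$, $\mathbf O$ or $\mathbf I$. Then there is a pair $(p,\widetilde K)$ in Table~\ref{tab:main} such that $K$ and $\widetilde K$ have the same knot Floer homology, and $S^3_K(p)$ is orientation-preservingly homeomorphic to $S^3_{\widetilde K}(p)$.
\end{thm}

Like Gu, and Li and Ni before her, we compare two computations of the correction terms. She presents the manifold as a surgery on the trefoil, proves $p\le 310r(36r+1)^2$, and leaves this range to a computer. We use the star-shaped plumbing instead. The class of the dual knot is then described by one integer $k$, and the first differences of the correction terms can be estimated on each leg separately. This gives $k\le 12r$, and $p$ divides $k^2\pm 6r$. The resulting list is short, and is written out in full. A count then matches it with the examples, so no Alexander polynomial has to be reconstructed.

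Several ideas come from earlier work. Testing a homology class by its self-linking number and a genus bound is Rasmussen's approach to lens space surgeries \cite{RasLens}. Our bound on first differences can be viewed as a case of the rational genus bound of Ni and Wu \cite{NW}. Minimizing along the central vertex of a plumbing is a simple instance of N\'emethi's method \cite{Nemethi}. No result of \cite{Gu} is used. Besides standard Heegaard Floer theory, we take from the literature the surgeries on the individual knots of the table and a few of their classical invariants (Proposition~\ref{prop:examples}). The three examples whose surgeries were found by computer in \cite{Gu} are verified by hand in Section~\ref{sec:berge}.

\section{Preliminaries on correction terms}

For a rational homology sphere $Z$, the set $\mathrm{Spin}^c(Z)$ is affine over $H^2(Z)$. The correction terms $d(Z,\fs)\in\mathbb Q$ of \cite{OSabs} satisfy $d(-Z,\fs)=-d(Z,\fs)$. Spherical space forms are L-spaces \cite{OSlens}.

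Let $\Delta_K(T)=\sum_j\alpha_jT^j$ be the symmetrized Alexander polynomial, and put $t_i=\sum_{j\ge1}j\alpha_{i+j}$ for $i\ge0$. These integers determine $\Delta_K$. We quote the following facts.

\begin{prop}[\cite{OSlens,OSrat,RasThesis}]\label{prop:surgery}
Suppose that $p>0$ and that $Z=S^3_K(p)$ is an L-space.
\begin{enumerate}
\item The knot Floer homology of $K$ is determined by $\Delta_K$.
\item We have $2g(K)-1\le p$, $t_i-t_{i+1}\in\{0,1\}$, and $t_i=0$ for $i\ge g(K)$. In particular $t_i\ge0$, and $t_i=0$ for $i>p/2$.
\item There are $\fs_0\in\mathrm{Spin}^c(Z)$ and a generator $x$ of $H^2(Z)\cong\Z/p$ with
\begin{equation}\label{eq:surgery}
d(Z,\fs_0+ix)=\frac{(2i-p)^2}{4p}-\frac14-2t_{\min(i,p-i)},\qquad 0\le i\le p.
\end{equation}
\end{enumerate}
\end{prop}

Note that \eqref{eq:surgery} remains true when $x$ is replaced by $-x$.

\begin{lem}\label{lem:D}
In this situation put $D(\fs)=d(Z,\fs+x)-d(Z,\fs)$. Then for every $\fs$:
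\begin{enumerate}
\item $|D(\fs)|<2$;
\item $D(\fs)-D(\fs-x)\equiv 2/p\pmod 2$;
\item if $D(\fs)\equiv0$ or $1/p\pmod2$, then $d(Z,\fs)\le0$.
\end{enumerate}
Moreover, the function $d(Z,\cdot)$ and the class $x$ determine $\Delta_K$.
\end{lem}

\begin{proof}
For $0\le i<p$, \eqref{eq:surgery} gives $D(\fs_0+ix)=(2i+1-p)/p+\eta$. Here $\eta\in\{0,2\}$ if $2i+1<p$, $\eta=0$ if $2i+1=p$, and $\eta\in\{0,-2\}$ if $2i+1>p$. This proves (1) and (2).

It also shows that $D(\fs_0+ix)$ modulo $2$ determines $i$. In (3) we therefore have $|2i-p|\le1$, so $d(Z,\fs)\le\frac1{4p}-\frac14\le0$. Finally, $d(Z,\cdot)$ and $x$ determine $\fs_0$, and hence all the $t_i$.
\end{proof}

We now describe the manifolds. Throughout the paper
\[
(a_1,a_2,a_3)=(2,3,r),\qquad N=6r,\qquad \kappa=6-r,
\]
so that $\sum N(1-1/a_i)=2N-\kappa$. Up to orientation, a manifold of type $\mathbf T$, $\mathbf O$ or $\mathbf I$ is the boundary $Y$ of a positive definite star-shaped plumbing \cite{Orlik}. The central weight is an integer $b$. The legs are given by the continued fractions of $a_i/b_i$, where $0<b_i<a_i$ and $\gcd(a_i,b_i)=1$. When $r=3$ we take $b_2\le b_3$. We have
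\begin{equation}\label{eq:e}
e=b-\sum\frac{b_i}{a_i}>0,\qquad p=|H_1(Y)|=Ne.
\end{equation}
It follows that
\[
p\equiv3\ (\mathrm{mod}\ 6)\ \text{ if } r=3,\quad \gcd(p,12)=2\ \text{ if } r=4,\quad \gcd(p,30)=1\ \text{ if } r=5.
\]
Thus $p$ determines $r$. Reducing $p=Ne$ modulo $N$, we see that $p$ determines the $b_i$ as well, and hence $Y$. Since $1<\sum b_i/a_i<2$, we have $b\ge3$ exactly when $p>N$.

Let $f_i\colon\Z/a_i\to\mathbb Q$ be the correction terms of the lens space $L(a_i,b_i)$, listed here for $j=0,\dots,a_i-1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l||c|l}
a_i/b_i&f_i&a_i/b_i&f_i\\\hline
2/1&\frac14,-\frac14&5/1&1,\frac15,-\frac15,-\frac15,\frac15\\
3/1&\frac12,-\frac16,-\frac16&5/2&\frac25,\frac25,-\frac25,0,-\frac25\\
3/2&\frac16,\frac16,-\frac12&5/3&\frac25,0,\frac25,-\frac25,-\frac25\\
4/1&\frac34,0,-\frac14,0&5/4&-\frac15,\frac15,\frac15,-\frac15,-1\\
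4/3&0,\frac14,0,-\frac34&&
\end{array}
\]
Put $\omega_i(j)=(2j+1-a_i)/a_i$ for $0\le j<a_i$, and regard $\omega_i$ as a function on $\Z/a_i$. Two facts can be read from the list:
\begin{align}
f_i(j+b_i)-f_i(j)&=\omega_i(j),\label{eq:f1}\\
\max_j\big(f_i(j)-f_i(j-h)\big)&\ge1-1/a_i\qquad\text{for } 0\ne h\in\Z/a_i.\label{eq:f2}
\end{align}

For $s=(y;j_1,j_2,j_3)\in\mathbb Q\times\prod\Z/a_i$ define
\[
m(s)=y-\frac12\Big(e+\sum\omega_i(j_i)\Big),\qquad
\Phi(s)=\frac{y^2}{e}-\frac14+\sum f_i(j_i),
\]
and let $\mathcal S=\{s: m(s)\in\Z\}$. The group
\[
A=\Big\{X=(\xi;x_1,x_2,x_3)\in\mathbb Q\times\prod\Z/a_i\ :\ \xi\equiv\sum x_i/a_i \pmod 1\Big\}
\]
acts on $\mathcal S$ by addition. It contains $\ell=(e;-b_1,-b_2,-b_3)$. Let $b_i'$ be an inverse of $b_i$ modulo $a_i$.

\begin{lem}\label{lem:Phi}
There are compatible identifications $H^2(Y)=A/\Z\ell$ and $\mathrm{Spin}^c(Y)=\mathcal S/\Z\ell$ such that, for $s\in\mathcal S$ and $X\in A$:
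\begin{enumerate}
\item $\Phi(s)-d(Y,s)$ is a nonnegative even integer;
\item $\Phi(s)=d(Y,s)$ if $p>N$ and $m(s)=0$;
\item $\Phi(s+X)-2\Phi(s)+\Phi(s-X)\equiv2\big(\xi^2/e+\sum b_i'x_i^2/a_i\big)\pmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be the lattice of the plumbing, with adjacent vertices pairing to $-1$. Then $H^2(Y)=\Lambda^*/\Lambda$, and $\mathrm{Spin}^c(Y)$ is the set of characteristic covectors $c$ modulo $2\Lambda$. Only the central vertex can have weight less than its valence. So by \cite[Corollary 1.5]{OSplumb}, with the orientation reversed, $d(Y,\fs)$ is the minimum of $(c^2-\operatorname{rk}\Lambda)/4$ over the class $\fs$. All values of this expression on one class are congruent modulo $2$.

Let $v_0$ be the central vertex and $\Lambda_i$ the lattice of the $i$th leg. Let $v_i^*\in\Lambda_i^*$ be dual to the vertex adjacent to $v_0$. It generates $\Lambda_i^*/\Lambda_i\cong\Z/a_i$ and has square $b_i/a_i$. The vector $v=v_0+\sum v_i^*$ is orthogonal to the legs, and $v^2=e$.

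A characteristic covector $c$ consists of characteristic covectors $c_i$ of the legs and an integer $c\cdot v_0\equiv b\pmod 2$. Define $y$ and $j_i\in\Z/a_i$ by
\[
2y=c\cdot v,\qquad c_i\cdot v_i^*\equiv\omega_i(j_i)-b_i/a_i\pmod 2 .
\]
Then $j_i$ records the class of $c_i$ modulo $2\Lambda_i$, and the parity condition on $c\cdot v_0$ says that $m(y;j_1,j_2,j_3)\in\Z$. Thus $\mathcal S$ is the set of characteristic covectors modulo $\bigoplus2\Lambda_i$. We have $c^2=4y^2/e+\sum c_i^2$. The minimum of $(c_i^2-\operatorname{rk}\Lambda_i)/4$ on the class $j_i$ is $f_i(j_i)$, as one checks directly: each leg has rank at most two or is a root lattice $A_{a_i-1}$. Hence $\Phi(s)$ is the minimum of $(c^2-\operatorname{rk}\Lambda)/4$ over $s$.

Adding $2\lambda$ to $c$, where $\lambda\in\Lambda^*$, adds to $s$ the element $X\in A$ with $\xi=\lambda\cdot v$ and $x_i\equiv a_i\,\lambda\cdot v_i^*$. For $\lambda=v_0$ this element is $\ell$. We obtain the identifications, and
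\[
d(Y,s)=\min_{h\in\Z}\Phi(s+h\ell).
\]
This proves (1). The left side of (3) is congruent to $2\lambda^2$. The component of $\lambda$ in $\Lambda_i^*$ is congruent to $b_i'x_iv_i^*$ modulo $\Lambda_i$, which gives (3).

Finally, \eqref{eq:f1} and the definition of $\omega_i$ give
\[
\Phi(s)-\Phi(s-\ell)=2m(s),\qquad m(s+\ell)-m(s)=b-\#\{i: 0\le j_i<b_i\}.
\]
If $b\ge3$, then $m$ is nondecreasing along $s+\Z\ell$. So $\Phi$ attains its minimum on this orbit at any point where $m=0$, which is (2).
\end{proof}

\section{The strategy of the proof}

Suppose that $S^3_K(p)\cong\eps Y$, with $Y$ as above and $\eps=\pm1$. Represent the class $x$ of Proposition~\ref{prop:surgery} by $X=(\xi;x_1,x_2,x_3)\in A$. After adding a multiple of $\ell$, and changing the sign of $x$ if necessary, we may assume $0\le\xi\le e/2$. Put $k=N\xi$. Then
\begin{equation}\label{eq:k}
0\le 2k\le p,\qquad k\equiv\sum\frac N{a_i}x_i\pmod N,\qquad \kappa\mid k.
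\end{equation}
We call $(p,k,\eps)$ a \emph{triple} of the surgery. We do not need to know that it is independent of the choices made.

\begin{lem}\label{lem:n}
There is an integer $n$ with
\begin{equation}\label{eq:n}
np=k^2-\eps N .
\end{equation}
If $r=4$, then $x_1+x_3$ is odd. If $r=3$, then $3\mid n$, $b_3x_2\not\equiv b_2x_3\pmod 3$, and $\eps=-1$ if and only if $9\mid p$.
\end{lem}

\begin{proof}
Lemmas \ref{lem:D}(2) and \ref{lem:Phi} give $\eps/p\equiv k^2/(Np)+\sum b_i'x_i^2/a_i\pmod1$. Multiplying by $N$, we get \eqref{eq:n} with
\[
n\equiv-\sum\frac N{a_i}b_i'x_i^2\pmod N .
\]

If $r=4$, then $x_1+x_3$ defines a surjection $A/\Z\ell\to\Z/2$, which is nonzero on the generator $x$.

If $r=3$, then $n$, $p$ and $k$ are multiples of $3$, and modulo $3$ we have
\begin{equation}\label{eq:three}
n/3\equiv b_2x_2^2+b_3x_3^2,\qquad p/3\equiv b_2+b_3,\qquad k/3\equiv-(x_2+x_3).
\end{equation}
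Substituting in $(n/3)(p/3)=(k/3)^2-2\eps$ gives $\eps\equiv b_2b_3(b_3x_2-b_2x_3)^2\pmod 3$. So the square is nonzero, and $\eps=-1$ exactly when $b_2\ne b_3$, that is, when $9\mid p$.
\end{proof}

\begin{lem}\label{lem:determines}
A triple determines the oriented manifold $S^3_K(p)$ and the polynomial $\Delta_K$.
\end{lem}

\begin{proof}
The manifold is $\eps Y$, and $p$ determines $Y$. By Lemma~\ref{lem:D}, it remains to recover $X$ up to a symmetry of the plumbing. We know $\xi=k/N$, and we use \eqref{eq:k} for the $x_i$.

If $r=5$, then $x_i\equiv k\pmod{a_i}$. If $r=4$, then $k$ determines $x_2$, and determines $(x_1,x_3)$ up to adding $(1,2)$. The parity of $x_1+x_3$ removes the ambiguity.

If $r=3$, then $k$ determines $x_1$ and $x_2+x_3$. When $b_2=b_3$ we have $x_2\ne x_3$, so $X$ is determined up to exchanging two identical legs. When $b_2\ne b_3$ we have $x_2+x_3\ne0$, and $n/3\equiv b_2(x_2+x_3)(x_2-x_3)$ determines $x_2-x_3$.
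\end{proof}

The next two sections prove the following proposition.

\begin{prop}\label{prop:list}
A triple of a $\mathbf T$-, $\mathbf O$- or $\mathbf I$-type surgery is one of the 61 triples in Table~\ref{tab:main}.
\end{prop}

Since the 61 known examples have distinct triples, they must then use up the whole list, and Theorem~\ref{thm:main} will follow from Lemma~\ref{lem:determines}.

\section{The case when $p$ is large}

In this section we assume $p>N$. Then $k>0$ by \eqref{eq:n}. Let
\[
\delta=\gcd(k,N/\kappa),
\]
where $N/\kappa=6,12,30$ for $r=3,4,5$. By \eqref{eq:k} and Lemma~\ref{lem:n}, we have $x_i\ne0$ for every $i$ in the following set $I$.
\begin{itemize}
\item For $r=3$, the set $I$ contains one of the indices $2,3$, chosen so that $x_i\neq0$. It contains $1$ if $k$ is odd.
\item For $r=4$, it contains $1$ if $4\mid k$, it contains $2$ if $3\nmid k$, and it contains $3$ if $4\nmid k$.
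\item For $r=5$, it consists of those $i$ with $a_i\nmid k$.
\end{itemize}
The number $S=\sum_{i\in I}N(1-1/a_i)$ depends only on $r$ and $\delta$. Its values are listed in Table~\ref{tab:one}. The next lemma is the main step of the proof.

\begin{lem}\label{lem:key}
We have
\begin{equation}\label{eq:key}
(p-k)(k+S-2N)<k(S+\kappa).
\end{equation}
\end{lem}

\begin{proof}
Put $\theta=k/p=\xi/e\in(0,\frac12]$. Given any $j_1,j_2,j_3$, choose $y$ so that $s=(y;j_1,j_2,j_3)$ has $m(s)=0$. By Lemma~\ref{lem:Phi}, $d(Y,s)=\Phi(s)$ and $d(Y,s-X)\le\Phi(s-X)$. So Lemma~\ref{lem:D}(1) gives $\Phi(s)-\Phi(s-X)<2$. Since $2y=e+\sum\omega_i(j_i)$, this reads
\begin{equation}\label{eq:legs}
(1-\theta)\frac kN+\sum_i\Big(\theta\,\omega_i(j_i)+f_i(j_i)-f_i(j_i-x_i)\Big)<2 .
\end{equation}

The $j_i$ can be chosen independently. If $x_i=0$, the choice $j_i=a_i-1$ makes the $i$th summand equal to $\theta(1-1/a_i)$. If $x_i\ne0$, then \eqref{eq:f2} and $|\omega_i|\le1-1/a_i$ allow us to make it at least $(1-\theta)(1-1/a_i)$, and this is at least $\theta(1-1/a_i)$. Hence
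\[
(1-\theta)(k+S)+\theta(2N-\kappa-S)<2N ,
\]
which rearranges to \eqref{eq:key}.
\end{proof}

\begin{lem}\label{lem:range}
We have $n\ge1$ and $2n-1\le k\le2N$; in particular $n\le N$. Moreover $n=\delta n_0$, where $n_0$ is odd if $r=3$, and $n_0$ is coprime to $N$ if $r=4$ or $5$.
\end{lem}

\begin{proof}
Since $p-k\ge k$, \eqref{eq:key} gives $k<2N+\kappa$. Both $k$ and $2N$ are multiples of $\kappa$, so $k\le2N$. From \eqref{eq:n}, $p>N$ and $p\ge 2k$ we get $-1<n<k/2+1$. Also $n\neq0$, because $N$ is not a square.

A prime that divides $N$ exactly once does not divide $p$. By \eqref{eq:n} it divides $n$ exactly once if it divides $k$, and not at all otherwise. This leaves two primes to consider. If $r=3$, then $3$ divides both $\delta$ and $n$. If $r=4$, then $p\equiv2\pmod4$, and the largest power of $2$ dividing $k^2-24\eps$ is $4$ when $4\nmid k$, and $8$ when $4\mid k$.
\end{proof}

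We now list the solutions.

\emph{Case $n_0=1$.} Here $p=(k^2-\eps N)/\delta\ge(k^2-N)/\delta$. Write \eqref{eq:key} as
\[
(p/k-1)(k+S-2N)<S+\kappa .
\]
The last column of Table~\ref{tab:one} gives a value $k_*$ at which this fails for $p_*=(k_*^2-N)/\delta$, with both factors positive. With $p=(k^2-N)/\delta$ both factors increase with $k$, so $k<k_*$. In the last two rows the bound $k\le2N$ suffices. The table lists all triples in this range with $\gcd(k,N/\kappa)=\delta$, $p>N$ and $p\ge2k$. A dagger marks a triple that violates \eqref{eq:key}.

\begin{table}[ht]
\caption{The case $n_0=1$}\label{tab:one}
\small
\begin{tabular}{|c|c|c|p{7.3cm}|c|}
\hline
$r$&$\delta$&$S$&$(p,k,\eps)$&$k_*,\ p_*$\\\hline
3&3&21&$(21,9,+)$, $(33,9,-)$, $(69,15,+)$, $(81,15,-)$&21, 141\\
&6&12&$(27,12,-)$, $(51,18,+)$, $(57,18,-)$, $(93,24,+)$, $(99,24,-)$&30, 147\\\hline
4&2&34&$(38,10,+)$, $(62,10,-)$, $(86,14,+)$, $(110,14,-)$&22, 230\\
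&4&28&$(58,16,+)$, $(70,16,-)$, $(94,20,+)$, $(106,20,-)$&28, 190\\
&6&18&$(50,18,+)$, $(58,18,-)$, $(146,30,+)$, $(154,30,-)$&42, 290\\
&12&12&$(50,24,-)$, $(106,36,+)$, $(110,36,-)$&48, 190\\\hline
5&1&59&$(31,1,-)$, $(79,7,-)^\dagger$&11, 91\\
&2&44&$(47,8,-)$, $(83,14,+)$, $(113,14,-)$, $(113,16,+)$, $(143,16,-)$&22, 227\\
&3&39&$(37,9,-)$, $(137,21,+)$, $(157,21,-)$&27, 233\\
&5&35&$(119,25,+)$, $(131,25,-)$&35, 239\\
&6&24&$(49,18,+)$, $(59,18,-)$, $(91,24,+)$, $(101,24,-)$, $(211,36,+)$, $(221,36,-)$&42, 289\\
&10&20&$(43,20,-)$, $(157,40,+)$, $(163,40,-)$&50, 247\\
&15&15&$(133,45,+)$, $(137,45,-)$&\\
&30&0&$(121,60,-)$&\\\hline
\end{tabular}
\end{table}

\emph{Case $n_0>1$.} By Lemma~\ref{lem:range}, $n$ is one of the values in Table~\ref{tab:two}. The third column solves $k^2\equiv\eps N\pmod{n_0}$, with the sign $\eps$ in parentheses. In the first row we use instead that $3\mid p$. The last column lists all the resulting triples with $2n-1\le k\le2N$ and $\gcd(k,N/\kappa)=\delta$. Daggers have the same meaning as before.

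\begin{table}[ht]
\caption{The case $n_0>1$}\label{tab:two}
\small
\begin{tabular}{|c|c|c|p{6.2cm}|}
\hline
$r$&$n$&$k \bmod n_0$&$(p,k,\eps)$\\\hline
3&9, 18&$27\mid k^2-18\eps$&$(51,21,-)$, $(123,33,-)^\dagger$\\
&15&none&none\\\hline
4&10&$\pm2\,(+),\ \pm1\,(-)$&$(46,22,+)$, $(70,26,-)$, $(118,34,-)^\dagger$, $(142,38,+)^\dagger$, $(214,46,-)^\dagger$\\
&20&$\pm2\,(+),\ \pm1\,(-)$&$(98,44,-)$\\
&14&$\pm2\,(-)$&none\\
&22&$\pm3\,(-)$&none\\\hline
5&7&$\pm3\,(+)$&$(37,17,+)$, $(133,31,+)^\dagger$, $(397,53,+)^\dagger$, $(493,59,+)^\dagger$\\
&14, 21&$\pm3\,(+)$&$(71,32,+)$, $(101,38,+)$, $(149,46,+)^\dagger$, $(191,52,+)^\dagger$\\
&11, 22&$\pm5\,(-)$&$(221,49,-)^\dagger$\\
&13, 26&$\pm2\,(+),\ \pm3\,(-)$&$(67,29,-)$, $(103,37,+)^\dagger$, $(127,41,+)^\dagger$, $(187,49,-)^\dagger$\\
&17&$\pm8\,(+),\ \pm2\,(-)$&$(107,43,+)^\dagger$, $(143,49,-)^\dagger$, $(167,53,-)^\dagger$, $(203,59,+)^\dagger$\\
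&19&$\pm7\,(+)$&none\\
&23&$\pm4\,(-)$&none\\
&29&$\pm1\,(+),\ \pm12\,(-)$&$(119,59,+)$\\\hline
\end{tabular}
\end{table}

The two tables contain 56 triples without a dagger.

\section{The remaining cases}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
For $p\le N$ the possible slopes are $3,9,15$ when $r=3$; $2,10,14,22$ when $r=4$; and $1,7,11,13,17,19,23,29$ when $r=5$. Conditions \eqref{eq:k} and Lemma~\ref{lem:n} leave the following 20 triples:
\begin{align*}
r=3:\quad&(3,0,+),\ (9,3,-);\\
r=4:\quad&(2,0,\pm),\ (10,2,+),\ (10,4,-),\ (14,2,-),\ (22,8,-);\\
r=5:\quad&(1,0,\pm),\ (7,3,+),\ (11,5,-),\ (13,2,+),\ (13,3,-),\ (17,8,+),\\
&(17,2,-),\ (19,7,+),\ (23,4,-),\ (29,1,+),\ (29,12,-).
\end{align*}
So there are 76 candidates in all. We exclude 15 of them.

The triples $(33,9,-)$, $(51,21,-)$ and $(57,18,-)$ have the wrong sign, by Lemma~\ref{lem:n}.

Five more violate \eqref{eq:legs}. Here and below, the $b_i$ come from \eqref{eq:e}, and the $x_i$ are found as in Lemma~\ref{lem:determines}.
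\[
\begin{array}{c|c|c|c|c}
(p,k,\eps)&(b_1,b_2,b_3)&(x_1,x_2,x_3)&(j_1,j_2,j_3)&\text{left side of \eqref{eq:legs}}\\\hline
(58,16,+)&(1,1,3)&(1,2,2)&(0,0,1)&131/58\\
(70,16,-)&(1,1,1)&(1,2,2)&(0,0,0)&157/70\\
(67,29,-)&(1,2,3)&(1,2,4)&(0,1,2)&154/67\\
(71,32,+)&(1,1,4)&(0,2,2)&(1,0,1)&156/71\\
(101,38,+)&(1,1,4)&(0,2,3)&(1,0,2)&262/101
\end{array}
\]

For the last seven we give a representative $X'\in X+\Z\ell$ of $x$ and an element $s\in\mathcal S$. In the first six rows $b_i=a_i-1$, and in the last row $b_i=1$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
(p,k,\eps)&X'&s&\eps\Phi(s)&\eps\Phi(s+X')\\\hline
(2,0,-)&(0;1,0,2)&(0;1,2,3)&7/4&1/4\\
(50,24,-)&(1;1,0,2)&(0;1,2,3)&7/4&-23/100\\
(98,44,-)&(\frac{11}6;1,1,0)&(0;1,2,3)&7/4&-47/196\\
(1,0,-)&(0;0,0,0)&(0;1,2,4)&2&2\\
(31,1,-)&(-1;0,0,0)&(\frac12;1,2,4)&109/62&109/62\\
(121,60,-)&(2;0,0,0)&(-1;1,2,4)&212/121&212/121\\
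(119,59,+)&(-2;0,0,0)&(1;0,0,0)&417/238&417/238
\end{array}
\]
By Lemma~\ref{lem:Phi}(1), $D(s)\equiv1/p\pmod2$ in the first three rows and $D(s)\equiv0\pmod 2$ in the others. In every row $d(\eps Y,s)\ge\eps\Phi(s)>0$. This follows from Lemma~\ref{lem:Phi}(1) when $\eps=-1$, and from Lemma~\ref{lem:Phi}(2) in the last row, where $m(s)=0$. So each row contradicts Lemma~\ref{lem:D}(3).

The 61 candidates that remain are those of Table~\ref{tab:main}.
\end{proof}

\section{Berge knots with $\mathbf O$-type surgeries}\label{sec:berge}

The notation $K(P,Q;w)$ stands for the Berge knot whose $P$-surgery is a lens space with the following simple knot as its dual \cite{Berge,RasLens}. Take the genus one Heegaard diagram $(\alpha,\beta)$, and number its intersection points $0,\dots,P-1$ along $\alpha$. Travelling along $\beta$, we reach the point $h$ at time $hQ \bmod P$. The simple knot joins the points $0$ and $w$ by an arc in each meridian disk.

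\begin{lem}\label{lem:berge}
The knots $K(39,16;16)$, $K(45,19;8)$ and $K(71,27;11)$ have $\mathbf O$-type surgeries with slopes $38$, $46$ and $70$ respectively.
\end{lem}

\begin{proof}
We use the standard genus two diagram of the exterior \cite[Section 3]{RasLens}. It gives a presentation $\langle u,\mu\mid R\rangle$ in which $\mu$ is the lens space slope. To obtain $R$, go once around $\beta$ and write $u$ at each intersection point, followed by $\mu$ at the points $1,\dots,w$. The slopes at distance one from $\mu$ are the curves $W\mu^h$, $h\in\Z$. Here $W$ is read in the same way along the arc from the point $0$ to the point $w$, with no $\mu$ at either end.

Write $[g_1,g_2,\dots]=u^{g_1}\mu u^{g_2}\mu\cdots$. Sorting the residues $Q,2Q,\dots,wQ$ modulo $P$ gives the following words.
\[
\begin{array}{c|l|l}
P&R&W\mu\\\hline
39&[5,2,2,3,2,2,3,2,2,2,3,2,2,3,2,2]&[2,2,2,3,2,2,3,2,2,2]\\
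45&[7,7,5,2,5,7,7,5]&[5,7,5]\\
71&[10,7,3,7,7,3,7,10,7,3,7]&[3,7,3]
\end{array}
\]
The filling along $W\mu^h$ has first homology of order $|39h-1|$, $|45h-46|$, $|71h-1|$ respectively. So the meridian of the knot in $S^3$ is $W$, $W\mu$, $W$, and the slopes $38$, $46$, $70$ are $W\mu$, $W$, $W\mu$. We compute the groups of these three fillings.

For $P=39$ put $c=u^2\mu$ and $z=uc^3$. Then $W\mu$ is conjugate to $z^2c^4$, so $z^2$ is central. Also $R=u^2z^3cz^2$. Modulo $z^2$ we have $u=zc$, and $R$ becomes $(zc)^3$.

For $P=45$ put $c=u^7\mu$. Then $W$ is conjugate to $u^3c^2$, so $u^3$ is central. Modulo $u^3$, the relator $R$ becomes $(uc)^4$.

For $P=71$ put $c=u^3\mu$. Then $W\mu$ is conjugate to $u^4c^3$, so $u^4$ is central. Modulo $u^4$, the relator $R$ becomes $(u^{-1}c)^2$.

In each case the group is a central extension of the $(2,3,4)$ triangle group $S_4$, and its abelianization is finite. By Schur's theorem it is finite. So the filling is a spherical space form whose group modulo its center is $S_4$, that is, it has type $\mathbf O$.
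\end{proof}

\section{Summary}\label{sec:summary}

In Table~\ref{tab:main}, $-K$ is the mirror image of $K$, $T(a,b)$ is a torus knot, $[c,d;a,b]$ is the $(c,d)$-cable of $T(a,b)$, and $P(-2,3,j)$ is a pretzel knot. The knots $K(a,b,c,1,j)$ are twisted torus knots \cite{Dean,MM}. The knot $K(1,1,0)$ comes from \cite[Section 4]{EM}, and $K_2^\sharp$ and $K_3^*$ come from \cite[Section 10]{BZ}. The symbols III, IV, V denote the P/SF$_d$ KIST families of \cite{BK}, with the parameters used in \cite{Gu}. For $p=58$ one may equally use the cable $[19,3;3,2]$, as Ni and Zhang pointed out \cite{NZ}. When a slope occurs twice, the proof does not use which of its two triples belongs to which knot.

\begin{table}[p]
\caption{The 61 triples and the 61 knots}\label{tab:main}
\small
\begin{tabular}[t]{|r|r|c|l|}
\hline
$p$&$k$&$\eps$&$\widetilde K$\\\hline
\multicolumn{4}{|c|}{Type $\mathbf T$}\\\hline
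3&0&$+$&$T(3,2)$\\
9&3&$-$&$T(3,2)$\\
21&9&$+$&$[11,2;3,2]$\\
27&12&$-$&$[13,2;3,2]$\\
51&18&$+$&$K_2^\sharp$\\
69&15&$+$&$-K(2,3,5,1,-3)$\\
81&15&$-$&$K(2,3,5,1,3)$\\
93&24&$+$&$[23,4;3,2]$\\
99&24&$-$&$[25,4;3,2]$\\\hline
\multicolumn{4}{|c|}{Type $\mathbf O$}\\\hline
2&0&$+$&$T(3,2)$\\
10&4&$-$&$T(3,2)$\\
10&2&$+$&$T(4,3)$\\
14&2&$-$&$T(4,3)$\\
22&8&$-$&$P(-2,3,9)$\\
38&10&$+$&$K(39,16;16)$\\
46&22&$+$&$K(45,19;8)$\\
50&18&$+$&$[17,3;3,2]$\\
58&18&$-$&$-\mathrm{IV}(-2,1,1,-4,1)$\\
62&10&$-$&$\mathrm{III}(-5,-3,-2,-1,1)$\\
70&26&$-$&$K(71,27;11)$\\
86&14&$+$&$-K(3,4,7,1,-2)$\\
94&20&$+$&$-K(2,3,5,1,-4)$\\
106&20&$-$&$K(2,3,5,1,4)$\\
106&36&$+$&$[35,3;4,3]$\\
110&14&$-$&$K(3,4,7,1,2)$\\
110&36&$-$&$[37,3;4,3]$\\
146&30&$+$&$[29,5;3,2]$\\
154&30&$-$&$[31,5;3,2]$\\\hline
\end{tabular}\quad
\begin{tabular}[t]{|r|r|c|l|}
\hline
$p$&$k$&$\eps$&$\widetilde K$\\\hline
\multicolumn{4}{|c|}{Type $\mathbf I$}\\\hline
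1&0&$+$&$T(3,2)$\\
7&3&$+$&$T(5,2)$\\
11&5&$-$&$T(3,2)$\\
13&3&$-$&$T(5,2)$\\
13&2&$+$&$T(5,3)$\\
17&2&$-$&$T(5,3)$\\
17&8&$+$&$P(-2,3,7)$\\
19&7&$+$&$[9,2;3,2]$\\
23&4&$-$&$P(-2,3,9)$\\
29&12&$-$&$[15,2;3,2]$\\
29&1&$+$&$-K(1,1,0)$\\
37&9&$-$&$K(11,3,2,1,1)$\\
37&17&$+$&$[19,2;5,2]$\\
43&20&$-$&$[21,2;5,2]$\\
47&8&$-$&$K_3^*$\\
49&18&$+$&$[16,3;3,2]$\\
59&18&$-$&$[20,3;3,2]$\\
83&14&$+$&$\mathrm V(1,-2,-1,2,2)$\\
91&24&$+$&$[23,4;3,2]$\\
101&24&$-$&$[25,4;3,2]$\\
113&16&$+$&$-K(3,5,8,1,-2)$\\
113&14&$-$&$-\mathrm V(-3,-2,-1,2,2)$\\
119&25&$+$&$-K(2,3,5,1,-5)$\\
131&25&$-$&$K(2,3,5,1,5)$\\
133&45&$+$&$[44,3;5,3]$\\
137&21&$+$&$-K(2,5,7,1,-3)$\\
137&45&$-$&$[46,3;5,3]$\\
143&16&$-$&$K(3,5,8,1,2)$\\
157&40&$+$&$[39,4;5,2]$\\
157&21&$-$&$K(2,5,7,1,3)$\\
163&40&$-$&$[41,4;5,2]$\\
211&36&$+$&$[35,6;3,2]$\\
221&36&$-$&$[37,6;3,2]$\\\hline
\end{tabular}
\end{table}

The next proposition collects what we need about these particular knots. It says nothing about the completeness of the list.

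\begin{prop}\label{prop:examples}
For each pair $(p,\widetilde K)$ in Table~\ref{tab:main}, the manifold $S^3_{\widetilde K}(p)$ has type $\mathbf T$, $\mathbf O$ or $\mathbf I$. Two knots listed with the same $p$ have different Alexander polynomials.
\end{prop}

\begin{proof}
The three Berge knots are covered by Lemma~\ref{lem:berge}. For the torus knots see \cite{Moser}, and for the cables and pretzel knots see \cite{BH}. By \cite{MM}, the $(ab+j(a+b)^2)$-surgery on $K(a,b,a+b,1,j)$ is Seifert fibered over $S^2(a,b,|j|)$. The remaining surgeries are given in the sources that define the knots: \cite{EM} for $p=29$, \cite{Dean} for $p=37$, \cite{BZ} for $p=47,51$, and the preprint \cite{BK} for $p=58,62,83,113$.

Ten slopes occur twice. The invariants that separate the two knots are recorded in \cite[Section 2]{NZ}, and we give them in the order of the table. For $p=10$, $13$, $17$, $37$, $106$, $113$, $137$, the degrees of the symmetrized Alexander polynomials are
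\[
(1,3),\ (2,4),\ (4,5),\ (11,13),\ (41,43),\ (45,46),\ (55,57).
\]
For $p=29$ and $157$, the determinants are $(15,11)$ and $(39,3)$. For $p=110$, the coefficients of $T^6$ are $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a triple for each of the 61 surgeries in Table~\ref{tab:main}. By Proposition~\ref{prop:examples} and Lemma~\ref{lem:determines}, these triples are distinct. By Proposition~\ref{prop:list} there are only 61 possible triples, so each of them occurs.

A triple of the given surgery on $K$ is therefore also a triple of some pair $(p,\widetilde K)$ in the table. By Lemma~\ref{lem:determines}, $S^3_K(p)\cong S^3_{\widetilde K}(p)$ as oriented manifolds, and $\Delta_K=\Delta_{\widetilde K}$. By Proposition~\ref{prop:surgery}(1), $K$ and $\widetilde K$ have the same knot Floer homology.
\end{proof}

\end{document}
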